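# Attractive bosons in anisotropic traps: instability of vortices with large circulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vortex solutions of the three-dimensional Gross-Pitaevskii equation with negative scattering length in an axially symmetric harmonic trap. We prove that there is an absolute constant $\kappa_0$ such that every nodeless vortex with circulation $\kappa\ge\kappa_0$ is dynamically unstable, for every number of atoms and every trap anisotropy. If the vortex is a local energy minimum among axially symmetric states, at least a constant times $\sqrt\kappa$ azimuthal modes grow, at a rate comparable to the peak mean-field energy. It follows that the number of atoms in a dynamically stable nodeless state is bounded independently of the circulation. The constant $\kappa_0$ comes from a compactness argument and is not evaluated.

## I. INTRODUCTION

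A trapped Bose gas with attractive interactions collapses when it contains too many atoms. Dalfovo and Stringari [1] observed that a vortex lowers the peak density and so postpones the collapse. For $^7$Li they minimized the Gross-Pitaevskii energy among axially symmetric states and found critical numbers of about 1400, 4000, 6500 and 8300 for circulation $\kappa=0,1,2,3$. They concluded that larger condensates can be obtained by increasing $\kappa$.

Such a minimization does not test perturbations that break the axial symmetry. For weak attraction, angular momentum is carried more cheaply by the center of mass than by a vortex [2]. This does not decide whether an isolated vortex survives, which depends on the presence of complex Bogoliubov frequencies. Numerical work [3–5] indicates that the $\kappa=1$ vortex is dynamically stable for weak attraction, while vortices with $\kappa\ge2$ are always unstable. Vortex breakup has been observed in a planar gas [6], and corrections beyond mean field have recently been computed [7].

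To our knowledge, analytical results cover only two limits.

- For very weak interaction, instability for $\kappa\ge2$ is known from perturbation theory [8] and has been proved for the lowest Landau level equation [9].
- With no trap and in two dimensions, Mizumachi [10] proved that vortex solitons of large circulation are unstable, by comparing them with a straight line soliton.

Neither limit contains the three-dimensional states of Ref. [1], in which the trap and the interaction both matter. The form of the trap is important, since confinement steeper than harmonic can stabilize multiply quantized attractive vortices [11].

In this work we prove the instability in the harmonic trap for all but finitely many $\kappa$. The threshold $\kappa_0$ is the same for every atom number and every trap anisotropy, and no uniqueness or nondegeneracy of the vortex is assumed. We also find the order of the growth rate and prove nonlinear instability.

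As in Ref. [10], the mechanism is the transverse instability [12] of a thin ring. We locate it near a threshold wave number, following the idea of Rousset and Tzvetkov [13]. Two further ingredients make the argument uniform. First, stability against symmetric perturbations forces the cloud to be a single thin ring at every coupling. Second, a convexity argument produces complex frequencies without any knowledge of the cross section of the ring, and with the shear of the flow retained.

Section II introduces the equations and treats symmetric perturbations. Section III constructs the limit $\kappa\to\infty$. Section IV contains the instability theorem and its consequences, and Sec. V summarizes what is proved and what remains open.

## II. GROSS-PITAEVSKII THEORY FOR TRAPPED VORTICES

We measure lengths in units of $a_\perp=(\hbar/m\omega_\perp)^{1/2}$, energies in units of $\hbar\omega_\perp/2$ and times in units of $2/\omega_\perp$. For scattering length $a<0$ and $\lambda=\omega_z/\omega_\perp>0$, the equation in cylindrical coordinates is
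$$
i\partial_t\Psi=(-\nabla^2+r^2+\lambda^2z^2-|\Psi|^2)\Psi,\qquad \int|\Psi|^2=\frac{8\pi|a|N}{a_\perp}. \tag{1}
$$

### A. Vortex states

A *nodeless vortex* is a finite-energy solution $\Psi=e^{-i\mu t}\psi$ with $\psi=f(r,z)e^{i\kappa\phi}$, integer $\kappa\ge0$, and $f>0$ for $r>0$. By standard elliptic theory $\psi$ is smooth and decays exponentially. We put
$$
n=f^2,\qquad p=\max n,\qquad \nu=2\kappa+2+\lambda-\mu,\qquad F=\sqrt r\,f .
$$
Thus $p$ is the magnitude of the peak mean-field energy, and $\nu$ is the amount by which the attraction lowers the chemical potential.

On $L^2(dr\,dz)$ we use the nonnegative operators
$$
A_j=-\partial_r^2+\frac{j^2-\frac14}{r^2}+r^2-2j-2,\qquad B=-\partial_z^2+\lambda^2z^2-\lambda .
$$
Here $A_j$ is the part with angular momentum $j$ of the Landau operator $A=-\nabla_\perp^2+r^2-2L_z-2$. Its spectrum lies in $\{0,4,8,\dots\}$, and that of $B$ is $\{0,2\lambda,\dots\}$. The quadratic forms are
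$$
\langle u,A_ju\rangle=\Big\|\Big(\partial_r+r-\frac{j+\frac12}{r}\Big)u\Big\|^2,\qquad \langle u,Bu\rangle=\|(\partial_z+\lambda z)u\|^2. \tag{2}
$$

With $H_q=A_{\kappa+q}+B+\nu$, the stationary equation is $H_0F=nF$. Since $F>0$, it is the nondegenerate ground state of $H_0-n$. For bounded Lipschitz $\chi$,
$$
\langle\chi F,(H_0-n)\chi F\rangle=\int F^2|\nabla\chi|^2. \tag{3}
$$
Testing $H_0-n\ge0$ on the zero mode of $A_\kappa+B$ gives $\nu>0$. Multiplying the stationary equation by $F$ gives $\nu\le p$.

### B. Bogoliubov equations

A perturbation with azimuthal number $q$ has the form
$$
\delta\Psi=r^{-1/2}e^{-i\mu t+i\kappa\phi}\big[u\,e^{i(q\phi-\omega t)}+\bar v\,e^{-i(q\phi-\bar\omega t)}\big].
$$
Linearizing Eq. (1) gives
$$
(H_q+2q-\omega)u=n(2u+v),\qquad (H_{-q}-2q+\omega)v=n(u+2v). \tag{4}
$$
The vortex is *dynamically unstable* if Eq. (4) has a nonzero solution with $\operatorname{Im}\omega>0$ for some $q$.

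Multiply the two equations by $\bar u$ and $\bar v$, integrate and take imaginary parts. For an unstable mode this gives $\|u\|=\|v\|$ and
$$
\operatorname{Im}\omega\le p. \tag{5}
$$
Passing to a rotating frame shifts $\omega$ by a real number, so it does not affect the instability.

### C. Axially symmetric perturbations

We call the vortex *axially stable* if $\langle h,(H_0-3n)h\rangle\ge0$ for all real $h\perp F$. Every local minimum of the energy at fixed $N$ and $\kappa$ has this property. By Eq. (3), it implies
$$
2\int nF^2\chi^2\le\int F^2|\nabla\chi|^2\qquad\text{whenever }\int F^2\chi=0. \tag{6}
$$
The other vortices are covered by the classical argument of Vakhitov and Kolokolov [14], which we recall.

**Lemma 1.** *A nodeless vortex that is not axially stable has an unstable mode with $q=0$.*

*Proof.* Let $L_-=H_0-n$ and $L_+=H_0-3n$. Minimize $\langle h,L_+h\rangle$ over $h\perp F$ with $\langle h,L_-^{-1}h\rangle=1$. On this set $\|h\|^2\le\langle h,L_-h\rangle^{1/2}$. Since $L_+\ge L_--2p$, a minimizing sequence is bounded in the form norm and hence precompact in $L^2$.

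The minimum is therefore attained, and by assumption it is a negative number $-\gamma^2$. The minimizer satisfies $L_-L_+h=-\gamma^2h$. Put $\omega=i\gamma$ and $\tilde h=L_+h/\omega$. Then $u=h+\tilde h$ and $v=h-\tilde h$ solve Eq. (4). ∎

## III. LIMITING PROCEDURE

Throughout this section the vortex is axially stable. No constant depends on $N$ or $\lambda$.

### A. Localization of the cloud

The widths of the ring will turn out to be
$$
\ell=\min(1,p^{-1/2}),\qquad \ell_z=\min(\lambda^{-1/2},p^{-1/2}).
$$
Around a point $(R,Z)$ we introduce
$$
x=\frac{r-R}{\ell},\qquad y=\frac{z-Z}{\ell_z},\qquad g=\frac f{\sqrt p},\qquad G=\frac F{\sqrt{pR}}=\sqrt{\frac rR}\;g .
$$
Both $g$ and $G$ are extended by zero to $r<0$, and their integrals are taken with $dx\,dy$. Note that $0\le g\le1$.

**Lemma 2.** *Suppose $n(R,Z)\ge\varepsilon p$. There are $c,C>0$ depending only on $\varepsilon$ such that, for large $\kappa$,*
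$$
R/\ell\ge c\sqrt\kappa,\qquad \ell\,|R-\kappa/R|+\lambda\ell_z|Z|\le C,\qquad c\le\int G^2\le C. \tag{7}
$$
*For every $\eta>0$ there are $L$ and $\kappa_1$, depending only on $\varepsilon$ and $\eta$, such that for $\kappa\ge\kappa_1$ the square $|x|,|y|\le L$ contains all but a fraction $\eta$ of the atoms.*

*Proof. Step 1: distance from the axis.* Since $\nu-n\ge-p$, positivity of the heat semigroup gives
$$
F=e^{-(H_0-n)/p}F\le3\,e^{-(A_\kappa+B)/p}F,\qquad\text{that is,}\qquad f\le3\,|e^{-(A+B)/p}\psi|. \tag{8}
$$
If $\boldsymbol\rho$ denotes the transverse position, the kernel of $e^{-tA}$ is
$$
\frac1{\pi(1-e^{-4t})}\exp\Big[-\tfrac12\coth(2t)\,|\boldsymbol\rho-\boldsymbol\rho'|^2+irr'\sin(\phi-\phi')\Big].
$$
Combining this with Mehler's formula for $e^{-tB}$, the kernel in Eq. (8) is bounded in modulus by
$$
\frac C{\ell^2\ell_z}\exp\Big[-\frac{|\boldsymbol\rho-\boldsymbol\rho'|^2}{4\ell^2}-\frac{(z-z')^2}{4\ell_z^2}\Big]. \tag{9}
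$$
Its derivative in $\phi'$ is bounded by the same expression times $3rr'/\ell^2$.

Now $\psi$ contains the factor $e^{i\kappa\phi'}$. One integration by parts in $\phi'$, together with $g\le1$, yields
$$
\sqrt\varepsilon\le\frac C\kappa\,\frac R\ell\Big(1+\frac R\ell\Big).
$$
This proves the first bound in Eq. (7).

Next use Eqs. (8) and (9) without integrating by parts. For a suitable $L_0=L_0(\varepsilon)\ge1$, the Gaussian tails beyond $L_0$ widths contribute less than $\sqrt\varepsilon/2$. A circle $r'=\text{const}$ meets a disk of radius $L_0\ell$ in an arc of length at most $2\pi L_0\ell$. Hence $\int_Qg\ge c$ on the square $Q=\{|x|,|y|\le L_0\}$. For large $\kappa$ we have $\frac12\le r/R\le\frac32$ on $Q$, and Hölder's inequality gives
$$
\int_QG^2\ge\int_Qg^2G^2\ge c. \tag{10}
$$

*Step 2: a moment bound.* Put $\tilde\kappa=(\kappa^2-\frac14)^{1/2}$. Then $A_\kappa\ge(\tilde\kappa/r-r)^2-3$ and $B\ge\lambda^2z^2-\lambda$. If $|\nabla\chi|^2\le p\chi^2$, Eq. (3) bounds each of $\langle\chi F,A_\kappa\chi F\rangle$ and $\langle\chi F,B\chi F\rangle$ by $2p\|\chi F\|^2$. Therefore
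$$
\int W\chi^2G^2\le8\int\chi^2G^2,\qquad W=\ell^2(\tilde\kappa/r-r)^2+\lambda^2\ell_z^2z^2. \tag{11}
$$

Call $x$ *confined* if $p\le1$, and $y$ confined if $p\le\lambda$. Call a variable *free* otherwise, so that a free variable has unit of length $p^{-1/2}$. Define centers $x_c=\sqrt{\tilde\kappa}-R$ and $y_c=-Z/\ell_z$ for confined variables, and let the center of a free variable be zero.

The function $W$ dominates the squared distance of each confined variable from its center. For $x$ this uses $|\tilde\kappa/r-r|\ge|r-\sqrt{\tilde\kappa}|$. In all cases, Step 1 also gives
$$
G^2\le r/R\le C\big(1+|x-x_c|/\sqrt\kappa\big). \tag{12}
$$

*Step 3: the free variables.* If there is no free variable, this step is omitted. Otherwise let $s$ be the Euclidean norm of the free variables, and take $L\ge4L_0^2$ and $\kappa\ge L^2$. Let $\chi_L(s)$ equal $1$ for $s\le2L_0$, vanish for $s\ge L$, and be linear in $\ln s$ in between. Then $|\chi_L'|\le2/(s\ln L)$. We claim that
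$$
\int G^2|\chi_L'|^2\le C/\ln L. \tag{13}
$$

With two free variables, this follows directly from Eq. (12). With one free variable $\xi$, apply Eq. (11) to $\chi=e^{-|\xi-\xi_1|}$, where $|\xi_1|\le L$. At least half of $\int\chi^2G^2$ comes from the region where the confined variable is within $4$ of its center. By Eq. (12), that part is at most $C$. Each strip $|\xi-\xi_1|\le1$ thus contributes at most $C$ to $\int G^2$, and summing over strips gives Eq. (13).

Let $\bar\chi=\int G^2\chi_L\big/\int G^2$ and insert $\chi_L-\bar\chi$ in Eq. (6). Since $\chi_L=1$ on $Q$, Eqs. (10) and (13) give
$$
2c\,(1-\bar\chi)^2\le2\int g^2G^2(\chi_L-\bar\chi)^2\le C/\ln L .
$$
The fraction of atoms with $s\ge L$ is at most $1-\bar\chi\le C/\sqrt{\ln L}$.

*Step 4: conclusion.* Equation (11) with $\chi=1$ controls the confined variables. The fraction of atoms outside the square of half-side $L$ about $(x_c,y_c)$ is therefore at most $C/\sqrt{\ln L}+16/L^2$. Fix $L$ so that this is below $\frac12$. Then Eq. (12) gives $\int G^2\le C$.

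Equations (10) and (11) now show that $W\le C$ at some point $(r,z)$ of $Q$. This bounds $|x_c|$, $|y_c|$ and $\lambda\ell_z|Z|$. It also bounds $\ell|R-\kappa/R|$, because
$$
\tilde\kappa/R-R=(r/R)(\tilde\kappa/r-r)+(r^2-R^2)/R .
$$
Since the centers are bounded, the last assertion of the lemma follows too. ∎

From now on $(R,Z)$ is a point where $n=p$. Consider any other point where $n\ge\varepsilon p$, and apply Lemma 2 with $\eta=\frac13$ at both points. The two squares must intersect. Hence, for $\kappa$ large depending on $\varepsilon$,
$$
g^2\le\varepsilon\quad\text{outside a square }|x|,|y|\le L(\varepsilon). \tag{14}
$$

### B. The straight filament

Take any sequence of axially stable vortices with $\kappa\to\infty$, allowing $N$ and $\lambda$ to vary arbitrarily. By Lemma 2, along a subsequence
$$
\ell^2\to\alpha,\qquad\lambda\ell_z^2\to\alpha',\qquad\nu/p\to\bar\nu,\qquad\ell(R-\kappa/R)\to b,\qquad\lambda\ell_zZ\to b',
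$$
with $\alpha,\alpha',\bar\nu\in[0,1]$. We may also assume
$$
(p\ell^2)^{-1}\to\theta\in[1,\infty],\qquad(p\ell_z^2)^{-1}\to\theta'\in[1,\infty].
$$
By the definition of $\ell$, $\theta=\infty$ implies $\alpha=1$, and $\alpha=0$ implies $\theta=1$. The same holds for $\theta'$ and $\alpha'$.

Let $q$ vary along the sequence so that $q\ell/R\to k\in\mathbb R$. With $J=\kappa+q+\frac12$ we have
$$
r-\frac Jr=\Big(R-\frac JR\Big)+(r-R)\Big(1+\frac J{rR}\Big).
$$
Here $\ell(R-J/R)\to b-k$ and $\ell/R\to0$, so $\ell^2J/R^2\to\alpha$. Consequently
$$
\ell(r-J/r)\to2\alpha x+b-k,\qquad\lambda\ell_zz\to\alpha'y+b', \tag{15}
$$
locally uniformly and with derivatives. By Eq. (2), $\ell^2A_{\kappa+q}$ and $\ell_z^2B$ converge on smooth compactly supported functions to
$$
\mathsf a_k=-\partial_x^2+(2\alpha x+b-k)^2-2\alpha,\qquad\mathsf b=-\partial_y^2+(\alpha'y+b')^2-\alpha'.
$$
We extend $A_{\kappa+q}$ by the zero operator on $r<0$. The test functions form a core for each limit, so the convergence holds in the strong resolvent sense [15].

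It follows that, for $t>0$, we have the strong convergence
$$
e^{-tH_q/p}\to S_k(t)=e^{-t\bar\nu}\,e^{-t\theta\mathsf a_k}\otimes e^{-t\theta'\mathsf b}. \tag{16}
$$
If $\theta$ or $\theta'$ is infinite, the corresponding factor means the projector on the Gaussian zero mode. Convergence in that case uses the uniform spectral gap of $A_{\kappa+q}$, or of $B/\lambda$.

We write $S_k(t)=e^{-t\mathcal H_k}$, where $\mathcal H_k$ acts on the closure of the range of $S_k(t)$. Let $\mathcal R_k(w)=(\mathcal H_k-w)^{-1}$, extended by zero on the orthogonal complement. By Laplace transformation and analytic continuation, $(H_q/p-w)^{-1}\to\mathcal R_k(w)$ strongly for $w\notin[0,\infty)$.

**Lemma 3.** *Along a further subsequence, $G\to U$ in $L^2(\mathbb R^2)$. The function $U$ satisfies $0<U\le1$, vanishes at infinity, and obeys*
$$
U=\mathcal R_0(w)(U^2-w)U\qquad(w<0). \tag{17}
$$
*Whenever $q\ell/R\to k$,*
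$$
g\,(H_q/p-w)^{-1}g\to U\mathcal R_k(w)U \tag{18}
$$
*in operator norm, locally uniformly for $w\notin[0,\infty)$. The limit is compact.*

*Proof.* By Eqs. (2) and (15), the form of $H_q/p+1$ controls the $H^1$ norm on every fixed square, uniformly along the sequence. Since $\langle G,H_0G\rangle/p\le\|G\|^2\le C$, Rellich's theorem and Lemma 2 give $G\to U\neq0$ in $L^2$.

Then $g\to U$ locally in $L^2$, and also locally in $L^4$ because $g\le1$. By Eq. (14), $U$ vanishes at infinity. Passing to the limit in $G=(H_0/p-w)^{-1}(g^2-w)G$ gives Eq. (17). The kernel of $S_0(t)$ is strictly positive, so $U>0$.

Put $T=(H_q/p-w)^{-1}$, and let $\chi$ be the indicator of a square. The operators $\chi T$ are uniformly bounded from $L^2$ into $H^1$ of the square, and so is $\chi\mathcal R_k(w)$.

Suppose that unit vectors $h$ converge weakly to $h_\infty$ along the sequence. Strong convergence of the adjoints gives $Th\rightharpoonup\mathcal R_k(w)h_\infty$, and on the square this convergence is strong by Rellich's theorem. Hence $\chi T\to\chi\mathcal R_k(w)$ in norm. By the Sobolev inequality on the square,
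$$
\|(g-U)\chi T\|\le C\|(g-U)\chi\|_{L^4}\to0 .
$$

Outside a large square, $g$ and $U$ are uniformly small by Eq. (14). Thus $gT$ converges in norm to the compact operator $U\mathcal R_k(w)$. Multiplication by $g$ is self-adjoint and converges strongly to multiplication by $U$, which gives Eq. (18). Local uniformity follows from analyticity and the uniform resolvent bound. ∎

## IV. RESULTS

### A. Instability of the filament

Let $\Gamma=\begin{pmatrix}2&1\\1&2\end{pmatrix}$. Then $1\le\Gamma\le3$, and all entries of $\Gamma^{1/2}$ are positive. For $\operatorname{Im}w>0$ define
$$
K_q(w)=\Gamma^{1/2}\begin{pmatrix}g(H_q/p-w)^{-1}g&0\\0&g(H_{-q}/p+w)^{-1}g\end{pmatrix}\Gamma^{1/2}.
$$
Suppose $K_q(w)X=X$ with $X\ne0$. Applying the two resolvents to the components of $g\Gamma^{1/2}X$ produces a nonzero solution $(u,v)$ of Eq. (4) with
$$
\omega=2q+pw. \tag{19}
$$
By Lemma 3, $K_q(w)$ converges in norm to
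$$
\mathcal K(k,w)=\Gamma^{1/2}\begin{pmatrix}U\mathcal R_k(w)U&0\\0&U\mathcal R_{-k}(-w)U\end{pmatrix}\Gamma^{1/2}.
$$
We call $w$ a *root* if $\mathcal K(k,w)$ has the eigenvalue $1$.

**Lemma 4.** *There is an interval $[k_1,k_2]$, with $0<k_1<k_2$, on which $\mathcal K(k,\cdot)$ has an isolated root $w_+(k)$ that depends continuously on $k$ and has $\operatorname{Im}w_+(k)>0$.*

*Proof. Step 1: a gap on the real axis.* Let $E(k)\ge0$ be the bottom of the spectrum of $\mathcal H_k$. There are two cases:

- If $\alpha>0$, then $\mathcal H_k$ is the translate of $\mathcal H_0$ by $k/2\alpha$ in $x$.
- If $\alpha=0$, then $\mathcal H_k=\mathcal H_0+k^2-2bk$.

In both cases $E(k)+E(-k)\ge2E(0)$.

Apart from an exponential in $t$, each factor in Eq. (16) is a Gaussian projector, an oscillator heat kernel, or a free one-dimensional heat kernel. On bounded sets and for $t\ge1$, the kernel of $S_k(t)$ is therefore at least $ct^{-1}e^{-tE(k)}$. Integrating in $t$, we find for every nonzero $h\ge0$ in $L^2$ that
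$$
\langle h,\mathcal R_k(w)h\rangle\to\infty\qquad\text{as }w\uparrow E(k). \tag{20}
$$

On the other hand, Eq. (17) gives $\mathcal R_0(w)U^3\le U$ for $w<0$, so $\langle U^3,\mathcal R_0(w)U^3\rangle\le\int U^4$. Comparison with Eq. (20) shows that $E(0)>0$. Letting $w\uparrow0$ in Eq. (17),
$$
\mathcal R_0(0)U^3=U. \tag{21}
$$

Thus the interval $I_k=(-E(-k),E(k))$ is nonempty for every $k$, and $\mathcal K(k,w)$ extends analytically across it. It is jointly norm continuous in $k$ and $w$. This is immediate for $\alpha=0$. For $\alpha>0$ it follows by applying the compactness argument of Lemma 3 to translates of $U$.

*Step 2: convexity.* For $w\in I_k$, the operator $\mathcal K(k,w)$ is compact, self-adjoint and nonnegative, and it has a strictly positive kernel. By the Perron-Frobenius theorem, its largest eigenvalue $\varrho(k,w)$ is simple and has a positive normalized eigenvector $X$.

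For a largest eigenvalue, the sum over other states in second-order perturbation theory is nonnegative. Hence
$$
\partial_w^2\varrho\ge\langle X,\partial_w^2\mathcal K\,X\rangle>0 .
$$
The last inequality holds because $\partial_w^2\mathcal K$ is built from the operators $2U\mathcal R_{\pm k}(\pm w)^3U$, which have positive kernels.

By Eq. (20), $\varrho\to\infty$ at both ends of $I_k$. It therefore has a unique minimum, which is nondegenerate. Convexity and joint continuity imply that the minimum value $\varrho_*(k)$ is continuous in $k$.

*Step 3: small and large wave numbers.* At $k=0$, exchanging the two components shows that $\varrho$ is even in $w$. By Eq. (21), $(U^2,U^2)$ is a positive eigenvector of $\mathcal K(0,0)$ with eigenvalue $3$. Hence $\varrho_*(0)=3$.

We next show that $\varrho_*(k)\to0$ as $k\to\infty$. If $\alpha=0$, the choice $w=-2bk$ gives $\varrho\le3/k^2$. If $\alpha>0$, choose $w=0$. The operator $(1+|x|)\mathcal R_0(0)^{1/2}$ is then bounded, so
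$$
\|U\mathcal R_{\pm k}(0)^{1/2}\|\le C\,\Big\|\frac U{1+|x\mp k/2\alpha|}\Big\|_\infty\to0,
$$
because $U$ vanishes at infinity.

*Step 4: collision of two roots.* Let $k_*>0$ be the first positive wave number at which $\varrho_*=1$, and let $w_*$ be the minimum point there. Near $(k_*,w_*)$, the simple eigenvalue $\varrho$ extends to complex $w$. The extension is analytic in $w$ and jointly continuous [15].

By Step 2, $\varrho(k_*,w)-1$ has a zero of order exactly two at $w_*$. By Rouché's theorem, $\varrho(k,w)-1$ has two zeros near $w_*$ when $k$ is near $k_*$. For $k<k_*$ neither zero is real, since $\varrho>1$ on $I_k$. They form a conjugate pair of simple zeros, which depend continuously on $k$. Any short closed interval just below $k_*$ has the stated property. ∎

### B. Instability of trapped vortices

**Theorem.** *There are absolute constants $\kappa_0$ and $c>0$ such that, for every $\lambda>0$, every atom number and every $\kappa\ge\kappa_0$:*

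1. *Every nodeless vortex is dynamically unstable.*
2. *If the vortex is axially stable, in particular if it is a local energy minimum at fixed $N$ and $\kappa$, then for at least $c\sqrt\kappa$ different integers $q\ge1$ Eq. (4) has a solution with*
$$
c\,p\le\operatorname{Im}\omega\le p .
$$

*Proof.* Part 1 follows from part 2 and Lemma 1. The upper bound in part 2 is Eq. (5).

We first note that an isolated root $w_+$ of $\mathcal K(k,\cdot)$ with $\operatorname{Im}w_+>0$ persists at finite $\kappa$. Let $q\ell/R\to k$. Take a small circle about $1$ that separates this eigenvalue from the rest of the spectrum of $\mathcal K(k,w_+)$.

For $w$ near $w_+$ and far along the sequence, the circle defines a finite-rank spectral projection $P_q(w)$ of $K_q(w)$. By Eq. (18), the analytic functions $\det[1-K_q(w)P_q(w)]$ converge uniformly near $w_+$. Their limit has an isolated zero at $w_+$. By Hurwitz's theorem, $K_q(w)$ has the eigenvalue $1$ at points $w\to w_+$.

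Now suppose that part 2 fails for every choice of $\kappa_0$ and $c$. Then for each integer $j\ge1$ there is an axially stable vortex with $\kappa\ge j$ for which fewer than $\sqrt\kappa/j$ values of $q\ge1$ admit a mode with $\operatorname{Im}\omega\ge p/j$. Pass to the subsequence of Sec. III B. Lemma 4 gives an interval $[k_1,k_2]$ and a number $c_*>0$ such that $\operatorname{Im}w_+\ge2c_*$ on that interval.

Far along the subsequence, every integer $q$ with $q\ell/R\in[k_1,k_2]$ has a mode with $\operatorname{Im}\omega\ge c_*p$. Otherwise we could select exceptional integers with $q\ell/R\to k\in[k_1,k_2]$, contradicting the persistence of $w_+(k)$ and Eq. (19).

The number of these integers is at least $(k_2-k_1)R/\ell-1$. By Eq. (7), this exceeds a fixed positive multiple of $\sqrt\kappa$. For large $j$ this contradicts the choice of the vortex. ∎

In physical units, the growth rate in part 2 lies between $c$ and $1$ times $4\pi\hbar|a|\rho_{\max}/m$, where $\rho_{\max}$ is the peak atomic density. The proof also applies to the planar harmonic trap if the variable $z$ is deleted.

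### C. Weak attraction

The limiting problem can be solved explicitly when $p\to0$ and $p/\lambda\to0$. Axial stability is then automatic, because $3p$ is smaller than the gap of $H_0$.

In this case $\theta=\theta'=\infty$ and $k=\lim q/\sqrt\kappa$. After a translation, $U$ is proportional to $\varphi_0$, where $\varphi_k$ denotes the normalized Gaussian proportional to $\exp[-(x-k/2)^2-y^2/2]$. The resolvent is $\mathcal R_k(w)=|\varphi_k\rangle\langle\varphi_k|/(\bar\nu-w)$.

Put $\tau=e^{-k^2/4}$. Equation (21) and Gaussian integration give
$$
\langle\varphi_0,U^2\varphi_0\rangle=\bar\nu,\qquad\langle\varphi_{\pm k},U^2\varphi_{\pm k}\rangle=\bar\nu\tau,\qquad\langle\varphi_k,U^2\varphi_{-k}\rangle=\bar\nu\tau^2 .
$$
The nonreal roots therefore satisfy $w^2=\bar\nu^2[(1-2\tau)^2-\tau^4]$. By the persistence argument of Sec. IV B, there are modes with
$$
\frac{\omega-2q}{\nu}\to i\sqrt{\tau^4-(1-2\tau)^2}\qquad\text{for }0<k<2\sqrt{\ln(1+\sqrt2)}\simeq1.88 .
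$$
This rate is largest at $\tau=(\sqrt5-1)/2$, that is, at $q\simeq1.39\sqrt\kappa$. There $\operatorname{Im}\omega/\nu\to\tau^{5/2}\simeq0.30$.

### D. Nonlinear instability and the number of atoms

Let $\mathcal X$ be the domain of $-\nabla^2+r^2+\lambda^2z^2$ with its graph norm. In three dimensions it is closed under multiplication, so Eq. (1) is locally well posed in it.

**Corollary 1.** *Every nodeless vortex with $\kappa\ge\kappa_0$ is orbitally unstable in $\mathcal X$. That is, some solutions starting arbitrarily close to $\psi$ leave a fixed neighborhood of the circle $\{e^{i\vartheta}\psi\}$.*

*Proof.* We adapt the argument of Shatah and Strauss [16]. Writing $\Psi=e^{-i\mu t}(\psi+h)$ gives $\dot h=\mathcal Lh+O(\|h\|^2)$ in $\mathcal X$. By the theorem, the growth bound $\sigma$ of $e^{t\mathcal L}$ is positive. By its definition, $\|e^{t\mathcal L}\|\le Ce^{5\sigma t/4}$.

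Let $\Pi$ be the real $L^2$-orthogonal projection that removes the direction $i\psi$, and put $D(t)=\|\Pi e^{t\mathcal L}\|$. Since $\mathcal L(i\psi)=0$, under the linear flow the time derivative of the removed component is bounded by $C\|\Pi h\|$. Hence
$$
\|e^{t\mathcal L}\|\le C\Big(1+D(t)+\int_0^tD\Big),
$$
so $e^{-3\sigma t/4}D(t)$ is unbounded. There are therefore arbitrarily large times $T$ at which this function is at least $1$ and at least half of its supremum on $[0,T]$. For such $T$,
$$
\|e^{t\mathcal L}\|\le CD(T)e^{-3\sigma(T-t)/4}\qquad(0\le t\le T).
$$

Choose $h_0$ with $\|h_0\|=\delta/D(T)$ and $\|\Pi e^{T\mathcal L}h_0\|\ge\delta/2$. For small $\delta$, independent of $T$, Duhamel's formula and a continuity argument give
$$
\|h(t)-e^{t\mathcal L}h_0\|\le C\delta^2e^{-3\sigma(T-t)/2}\qquad(0\le t\le T).
$$
Thus $\|h(T)\|\le C\delta$ and $\|\Pi h(T)\|\ge\delta/4$.

The distance of $\psi+h$ from the circle is at least $c\|\Pi h\|-C\|h\|^2$. At time $T$ it is therefore at least a fixed multiple of $\delta$, while $\|h_0\|\to0$ as $T\to\infty$. ∎

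**Corollary 2.** *Whatever its circulation, a nodeless state that is not dynamically unstable satisfies*
$$
\frac{N|a|}{a_\perp}\le\frac{16\sqrt3}{\lambda}\,(2\kappa_0+\lambda)^{5/2}.
$$

*Proof.* By the theorem $\kappa\le\kappa_0-1$, where we take $\kappa_0$ to be an integer. Since $\nu>0$, we have $\mu<\mu_0:=2\kappa_0+\lambda$. By Lemma 1 the state is axially stable. Define the three-dimensional integrals
$$
M=\int f^2,\qquad T=\int|\nabla\psi|^2,\qquad V=\int(r^2+\lambda^2z^2)f^2,\qquad P=\int f^4 .
$$

Under the dilation $\psi\to s^{3/2}\psi(s\,\cdot)$ the energy becomes $s^2T+s^{-2}V-\frac12s^3P$. Stationarity gives $T-V=\frac34P$, and axial stability gives $P\le\frac{16}3V$. Hence
$$
\mu M=T+V-P=2V-\tfrac14P\ge\tfrac23V .
$$
It follows that $V\le\frac32\mu_0M$ and $P\le8\mu_0M$.

At least half of the atoms thus lie in the ellipsoid $r^2+\lambda^2z^2\le3\mu_0$, whose volume is $4\sqrt3\pi\mu_0^{3/2}/\lambda$. By the Schwarz inequality, $M^2/4$ is at most $P$ times this volume. So $M\le128\sqrt3\pi\mu_0^{5/2}/\lambda$, and $M=8\pi|a|N/a_\perp$ gives the claim. ∎

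## V. CONCLUSIONS

We have examined the attractive vortex states of Ref. [1] under perturbations that break the axial symmetry. The main results are the following.

- Above an absolute circulation $\kappa_0$, every nodeless vortex is linearly and nonlinearly unstable. This holds in every axially symmetric harmonic trap, from arbitrarily weak attraction up to collapse. For the local minima found by symmetric minimization, at least $c\sqrt\kappa$ azimuthal modes grow at a rate of the order of the peak mean-field energy.

- Raising the circulation cannot produce arbitrarily large stable nodeless condensates. In a given trap, the number of atoms in a dynamically stable nodeless state has a bound independent of $\kappa$.

The proof gives no numerical value for $\kappa_0$ or $c$, and it does not treat profiles with nodes. The numerical evidence [4,5] suggests that instability at every atom number already holds from $\kappa=2$. Proving this for the remaining values $2\le\kappa<\kappa_0$ is an open problem.
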